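# Every complex hyperbolic pentagon is discrete, and the invariants of complex hyperbolic disc bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Botós and Franco found an open set of discrete faithful representations of the hyperelliptic group $H_5$ in $\mathrm{PU}(2,1)$ whose quotients are disc orbibundles of Euler number zero. We show that the entire connected component is faithful and convex cocompact. This proves Anan'in's pentagon conjecture. We find infinitely many other components with the same property. We also determine all Toledo invariants of convex cocompact structures on a disc bundle of non-negative Euler number over a closed surface. The answer disproves a conjecture of Botós, already for the trivial bundle in genus two.

## 1. Introduction

Let $V=\mathbb C^3$ carry a Hermitian form of signature $(2,1)$, linear in the first variable. The negative points of $\mathbb P(V)$ form the complex hyperbolic plane $\mathbb B$, of holomorphic curvature $-4$. Put $G=\mathrm{PU}(2,1)$ and
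$$\operatorname{ta}(p,q)=\frac{|\langle p,q\rangle|^2}{\langle p,p\rangle\langle q,q\rangle}.$$
A discrete subgroup of $G$ is *convex cocompact* if it acts cocompactly on $\mathbb B\cup\Omega$, where $\Omega\subset\partial\mathbb B$ is the complement of its limit set.

Suppose a quotient $M$ of $\mathbb B$ is a disc bundle over a closed oriented surface $S$ of Euler characteristic $\chi$. Its *Euler number* $e$ is the self-intersection of the zero section for the complex orientation. Its *Toledo invariant* is $\tau=\frac23\langle c_1(TM),[S]\rangle$. For orbibundles, we compute these on a finite cover and divide by the degree.

### Previous results

Let $H_n=\langle r_1,\dots,r_n\mid r_i^2=r_n\cdots r_1=1\rangle$. A *pentagon* is a representation $H_5\to G$ sending at least four generators to reflections in points, and the remaining one to a reflection in a point or in a complex geodesic. Anan'in conjectured that every pentagon is faithful and discrete [An, Conjecture 1.2].

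The conjecture is known for five point reflections. With one reflection in a complex geodesic, a discrete example goes back to Anan'in and Gusevskii [AG]. Botós and Franco [BF] obtained an open set of examples in the four-dimensional space of such pentagons, by a computer-assisted check of a fundamental polyhedron. These have $e=0$ and $|\tau|=\frac23|\chi|$.

Other disc bundles were constructed in [GKL, AGG, BG, Br]. Botós [Bo] corrected the Euler number in [GKL], observed that all the examples known to him satisfy
$$2e+2\chi=-3|\tau|,\tag{1}$$
and conjectured that (1) always holds.

More recently, Anosov and quasi-isometric surface group representations have been obtained from cyclic Higgs bundles by Filip [Fi], Zhang [Zh], Li–Zhang [LZ] and Bronstein–Davalo–Li [BDL]. The families in [BDL, Theorem D] are closed, half-dimensional subsets of the character variety.

### New results

**Theorem A.** *Every representation $H_5\to G$ that sends $r_1$ to a reflection in a complex geodesic and $r_2,\dots,r_5$ to reflections in points is faithful and convex cocompact. Its quotient is a disc orbibundle fibred by complex geodesics, with $e=0$ and $|\tau|=\frac23|\chi|$, and it contains no compact complex curve.*

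*Up to conjugation these representations form two connected components, each homeomorphic to the Teichmüller space of $H_5$. In particular, Anan'in's pentagon conjecture is true.*

So arbitrarily large bendings of the examples in [BF] stay discrete. The holomorphic section asked for in [An] does not exist.

**Theorem B.** *Let $\Gamma$ be the orbifold group of a sphere with cone points of orders $m_1,\dots,m_n$ and with $\chi<0$. Choose integers $0\le k_i<m_i$, and let $n_0$ be the number of $i$ with $k_i\ge m_i-2$. Suppose that*
$$N:=2n-n_0-5\ge0\qquad\text{and}\qquad d:=N+\sum_i\frac{k_i}{m_i}<\frac32|\chi|.$$
*Then $\operatorname{Hom}(\Gamma,G)/G$ has a connected component homeomorphic to $\operatorname{Teich}(\Gamma)\times\mathbb{CP}^N$ that consists of faithful convex cocompact representations. The quotients are disc orbibundles with $e=|\chi|-d$ and $\tau=\frac23d$.*

Taking all $k_i=0$ gives, for example:

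- a component $\mathbb R^6\times S^2$ for $H_6$, again with $e=0$;
- a component $\mathbb R^8\times\mathbb{CP}^2$ for $H_7$;
- a compact component $S^2$ whenever $n=3$ and $\sum 1/m_i<1/3$.

Call $(g,e,\tau)$ *realized* if some convex cocompact quotient of $\mathbb B$ is a disc bundle over the closed surface of genus $g$ with these invariants.

**Theorem C.** *Let $g\ge2$ and $e\in\mathbb Z$. Define $d_1,d_2$ by*
$$e=2g-2-d_1-d_2,\qquad \tau=\tfrac23(d_2-d_1).$$

1. *If $(g,e,\tau)$ is realized, then $d_1,d_2$ are non-negative integers.*
2. *Let $d_1,d_2$ be non-negative integers. Then $(g,e,\tau)$ is realized if $\lfloor 2d_1/3\rfloor+\lfloor 2d_2/3\rfloor\le 2g-4$. It is also realized if $d_1d_2=0$ and $d_1+d_2\le 3g-3$.*
3. *For $e\ge\min(0,3-g)$, the triple is realized if and only if*
$$\tfrac32\tau\in e+2\mathbb Z\qquad\text{and}\qquad e+\tfrac32|\tau|\le 2g-2.$$

Identity (1) says that $d_1d_2=0$, so it fails in every genus. The trivial bundle carries convex cocompact structures with exactly $2g-1$ Toledo invariants, namely $\frac43k$ for $|k|\le g-1$. The trivial bundles of [AG, BG, BF] have the two extreme values.

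We claim no novelty for the case $d_1d_2=0$ of part 2, which belongs to the circle of ideas of [Fi, Zh, LZ, BDL]. Part 1 follows quickly from known results on Stein surfaces. The new content of Theorem C is the construction with $d_1,d_2>0$ and the resulting classification. We prove nothing about $e<\chi/2$.

**Method.** Our representations are monodromies of variations of Hodge structure. Their existence is a case of Simpson's theorem [Si], and the associated minimal surfaces appear in Loftin–McIntosh [LM]. We construct them directly because we need estimates. The main new tools are a discreteness criterion that allows both Higgs fields to vanish (Proposition 3.2) and a global rigidity statement (Proposition 4.2). The maximum principle in the latter is modelled on Collier–Tholozan–Toulisse [CTT].

## 2. The Toda system

Let $\Gamma$ be a cocompact Fuchsian group acting on the unit disc $\mathbb D$. Let $X=\mathbb D/\Gamma$ have orbifold Euler characteristic $\chi$. Fix a torsion-free normal subgroup $\Gamma_0$ of finite index, and put $S=\mathbb D/\Gamma_0$. Write
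$$\partial=\frac{\partial}{\partial z},\qquad \sigma=\frac{2}{(1-|z|^2)^2},\qquad \Delta=\sigma^{-1}\partial\bar\partial .$$
Then $\partial\bar\partial\log\sigma=\sigma$. Let $\nu$ be $1/\pi$ times the area measure of $\sigma|dz|^2$, so that $\nu(X)=|\chi|$.

Let $D_1,D_2$ be $\Gamma$-invariant effective divisors on $\mathbb D$, of degrees
$$d_i=\sum_{[z]\in X}\frac{\operatorname{ord}_zD_i}{|\Gamma_z|}.$$
Choose holomorphic functions $q_i$ on $\mathbb D$ with divisors $D_i$. Choose also invariant functions $F_i$ such that $F_i/|q_i|^2$ is smooth and positive. The function $\mu_i=-\Delta\log F_i$ extends smoothly over $D_i$, and $\int_X\mu_i\,d\nu=d_i$ by the Poincaré–Lelong formula. Put
$$c_1=1-\tfrac13(2\mu_1+\mu_2),\qquad c_2=1-\tfrac13(\mu_1+2\mu_2).$$
We assume that both have positive integral, that is,
$$2d_1+d_2<3|\chi|,\qquad d_1+2d_2<3|\chi|.\tag{2}$$

**Lemma 2.1.** *There is a unique pair $(a,b)$ such that $a/|q_1|^2$ and $b/|q_2|^2$ are smooth and positive, $a/\sigma$ and $b/\sigma$ are $\Gamma$-invariant, and off the divisors*
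$$\partial\bar\partial\log a=2a-b,\qquad \partial\bar\partial\log b=2b-a.\tag{3}$$
*It has the following properties.*

- (a) $a,b\le\sigma$, *and* $\int_X(b/\sigma)\,d\nu=|\chi|-\frac13(d_1+2d_2)$.
- (b) *If $D_1=0$, then $a\ge\sigma/2$.*
- (c) *If $F_1,F_2\le C$ and $c_1,c_2\ge\varepsilon>0$ everywhere, then $a,b\ge(\varepsilon/C)^2\sigma$ wherever $F_1=F_2=1$.*

*Proof.* Write $a=\sigma F_1\mathrm e^{U_1}$ and $b=\sigma F_2\mathrm e^{U_2}$, with $U_1=2u_1-u_2$ and $U_2=2u_2-u_1$. Then (3) becomes
$$\Delta u_i=F_i\mathrm e^{U_i}-c_i\qquad(i=1,2).\tag{4}$$
These are the Euler–Lagrange equations of
$$J=\int_S\Big(\frac{|\partial u_1|^2-\operatorname{Re}(\partial u_1\overline{\partial u_2})+|\partial u_2|^2}{\sigma}+\sum_i\big(F_i\mathrm e^{U_i}-c_iU_i\big)\Big)d\nu .$$
By Trudinger's inequality, $J$ is a $C^1$ functional on $H^1(S)^2$. It is strictly convex.

Let $M_i$ be the mean of $U_i$. Since $\log F_i$ is integrable, Jensen's inequality gives $\int F_i\mathrm e^{U_i}\ge K\mathrm e^{M_i}$ with $K>0$. Poincaré's inequality gives $\int c_iU_i=M_i\int c_i+O(\|\nabla U_i\|_2)$. As $\int c_i>0$, the functional is coercive. It therefore has a unique critical point. This point is smooth by elliptic regularity and $\Gamma/\Gamma_0$-invariant by uniqueness.

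(a) Let $A=\max a/\sigma$ and $B=\max b/\sigma$. Evaluating (3) at the two maxima gives $2A\le1+B$ and $2B\le1+A$. Hence $A,B\le1$. The integral formula follows from (4).

(b) At a minimum of $a/\sigma$, equation (3) gives $2a\ge\sigma+b$.

(c) Let $m$ be the least value of $u_1$ and $u_2$, attained by $u_i$. At that point $U_i\le m$, so (4) gives $0\le C\mathrm e^m-\varepsilon$. Where $F_1=F_2=1$ we get $ab/\sigma^2=\mathrm e^{u_1+u_2}\ge(\varepsilon/C)^2$. Now use (a). ∎

**Lemma 2.2.** *For each $c\in(0,1)$ there is $R>0$ with the following property. If a solution of (3) satisfies $c\sigma\le a,b\le\sigma$ on the closed hyperbolic disc of radius $R$ about $z_0$, then $|\partial\log(a/b)|\le\sqrt{c\sigma}$ at $z_0$.*

*Proof.* Take $z_0=0$, so the disc is $|z|\le r$. The function $u=\log(a/b)$ satisfies $|u|\le\log(1/c)$ and
$$\Delta u=3(a-b)/\sigma=Pu,\qquad 3c\le P\le3.$$
The function $w=(1-|z|^2)^{-c}$ satisfies $\Delta w=\frac12(c+c^2|z|^2)w\le Pw$. The maximum principle gives $|u|\le\log(1/c)(1-r^2)^cw$. Thus $u$ and $\Delta u$ tend to zero uniformly on $|z|\le\frac12$ as $r\to1$. The interior gradient estimate finishes the proof. ∎

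## 3. A discreteness criterion

Define smooth positive functions $h_i$ by
$$h_2/h_1=a/|q_1|^2,\qquad h_3/h_2=b/|q_2|^2,\qquad h_1h_2h_3=1.$$
By (3), the functions $\partial\bar\partial\log h_i$ are $-a$, $a-b$ and $b$. These identities are exactly the integrability conditions of the system
$$\begin{aligned}
\partial s_1&=(\partial\log h_1)s_1+q_1s_2,&\qquad\bar\partial s_1&=0,\\
\partial s_2&=(\partial\log h_2)s_2+q_2s_3,&\bar\partial s_2&=\bar q_1(h_2/h_1)s_1,\\
\partial s_3&=(\partial\log h_3)s_3,&\bar\partial s_3&=\bar q_2(h_3/h_2)s_2.
\end{aligned}\tag{5}$$
The system preserves the Hermitian form $\operatorname{diag}(h_1,-h_2,h_3)$. So it has a solution $s_1,s_2,s_3:\mathbb D\to V$ with this Gram matrix. Put
$$L_i=\mathbb Cs_i,\qquad \phi=[s_1],\qquad f=[s_2].$$
The map $f$ takes values in $\mathbb B$. The map $\phi$ is a holomorphic curve of positive points. It lies in no projective line, because $\det(s_1,\partial s_1,\partial^2s_1)=q_1^2q_2\det(s_1,s_2,s_3)$. For any holomorphic lift $s$ of $\phi$,
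$$a=-\partial\bar\partial\log\langle s,s\rangle.\tag{6}$$

The next lemma is Calabi's rigidity argument.

**Lemma 3.1.** *Two holomorphic maps from $\mathbb D$ to the positive points, each lying in no line and having the same function (6), differ by a unique element of $G$.*

*Proof.* For lifts $s,\tilde s$, the function $\log\langle s,s\rangle-\log\langle\tilde s,\tilde s\rangle$ is harmonic. After rescaling $\tilde s$ holomorphically it vanishes. Polarization gives $\langle s(z),s(w)\rangle=\langle\tilde s(z),\tilde s(w)\rangle$. Both families of vectors span $V$, so a unitary map carries one to the other. Uniqueness holds because the fixed set of a nontrivial projective map lies in a finite union of lines. ∎

Applying the lemma to $\phi$ and $\phi\circ\gamma$ gives a representation $\rho:\Gamma\to G$ with $\phi\circ\gamma=\rho(\gamma)\phi$. The lines $L_i$ are determined by $\phi$ and its tangent lines, so they are equivariant too.

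**Proposition 3.2.** *Suppose there is a smooth invariant function $t:\mathbb D\to[0,1]$, equal to $1$ near $D_1$ and to $0$ near $D_2$, such that*
$$8|\partial t|+|\partial\log(a/b)|\le2\sqrt{\min(a,b)}\qquad\text{wherever }0<t<1.\tag{7}$$
*Then $\rho$ is faithful and convex cocompact, and $\mathbb B/\rho(\Gamma)$ is a disc orbibundle over $X$ with*
$$e=|\chi|-d_1-d_2,\qquad\tau=\tfrac23(d_2-d_1).$$

*Proof.* **Step 1: the disc bundle.** Write a point of $\overline{\mathbb B}$ as $x=\sum x_is_i(z)$. Then $x_2\ne0$. The coordinates $(x_1/x_2,x_3/x_2)$ identify $\overline{\mathbb B}$ with the closed unit ball of
$$T_{f(z)}\mathbb B=T_1\oplus T_3,\qquad T_i=\operatorname{Hom}(L_2,L_i).$$
In these coordinates, (5) gives
$$df(v)=\big(\bar q_1(h_2/h_1)\bar v,\ q_2v\big).\tag{8}$$
Off $D_1$ and off $D_2$ respectively, define $\xi$ and $\eta$ by
$$\bar\xi=\frac{h_1x_1}{\bar q_1h_2x_2},\qquad \eta=\frac{x_3}{q_2x_2}.$$
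They are the tangent vectors at $z$ obtained by inverting the two components of (8), so they are defined equivariantly. The condition $x\in\overline{\mathbb B}$ reads $a|\xi|^2+b|\eta|^2\le1$.

The expression
$$\Psi(z,x)=(1-t)\xi+t\eta$$
is smooth on $\mathbb D\times\overline{\mathbb B}$. For fixed $z$ it is a real linear left inverse of $df$. Hence $Z=\{\Psi=0\}$ is the closed unit disc bundle of an invariant plane bundle over $\mathbb D$. The group $\Gamma$ acts properly and cocompactly on $Z$.

**Step 2: the projection $Z\to\overline{\mathbb B}$ is a local diffeomorphism.** By the implicit function theorem, it suffices to show that for fixed $x$ the zeros of $z\mapsto\Psi(z,x)$ are nondegenerate. Differentiating the constant vector $x$ with (5) gives
$$\begin{aligned}
\partial(h_1x_1)&=0,&\partial(h_2x_2)&=-h_2q_1x_1,&\partial(h_3x_3)&=-h_3q_2x_2,\\
\bar\partial x_1&=-\bar q_1(h_2/h_1)x_2,\quad&\bar\partial x_2&=-\bar q_2(h_3/h_2)x_3,\quad&\bar\partial x_3&=0.
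\end{aligned}$$
Near the divisors $\Psi$ equals $\xi$ or $\eta$. There these formulas give $\partial\Psi=-1$ and $\bar\partial\Psi=0$ at a zero. Off the divisors they give
$$\begin{aligned}
\partial\xi&=-1-\xi\,\partial\log a+b\xi\bar\eta,&\qquad\bar\partial\xi&=a\xi^2,\\
\partial\eta&=-1-\eta\,\partial\log b+a\eta\bar\xi,&\bar\partial\eta&=b\eta^2.
\end{aligned}$$
At a zero of $\Psi$ we can write $\xi=t\zeta$ and $\eta=-(1-t)\zeta$. Put $m=t(1-t)(ta+(1-t)b)\ge0$. Then
$$\begin{aligned}
\partial\Psi&=-1-m|\zeta|^2-\zeta\big(\partial t+t(1-t)\,\partial\log(a/b)\big),\\
\bar\partial\Psi&=m\zeta^2-\zeta\,\bar\partial t.
\end{aligned}$$
Therefore
$$|\partial\Psi|-|\bar\partial\Psi|\ge1-|\zeta|\big(2|\partial t|+t(1-t)|\partial\log(a/b)|\big).$$
If $t\in\{0,1\}$, then $\partial t=0$ and the right side is $1$. Otherwise we use
$$|\zeta|^2\le\frac1{at^2+b(1-t)^2}\le\frac2{\min(a,b)}.$$
By (7), the right side is then at least $1-1/\sqrt2>0$.

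**Step 3: completeness.** Pull back the metric of $\mathbb B$ to the interior $Z^\circ$. Each point of $Z$ has a neighbourhood mapped diffeomorphically onto an open subset $O$ of $\overline{\mathbb B}$. For a smaller neighbourhood $O'$ and some $\varepsilon>0$, all closed $\varepsilon$-balls centred in $O'\cap\mathbb B$ lie in $O$. This holds at boundary points too, since balls of fixed radius shrink to a point of $\overline{\mathbb B}$ as their centres approach that boundary point.

By cocompactness, all closed balls of some fixed radius in $Z^\circ$ are compact. So $Z^\circ$ is complete. The local isometry $Z^\circ\to\mathbb B$ is therefore a covering, and hence a diffeomorphism.

A local diffeomorphism that is injective on the interior is injective. So $Z$ is identified with an open set $\mathbb B\cup\Omega'$ of $\overline{\mathbb B}$, on which $\Gamma$ acts faithfully, properly and cocompactly. Thus $\rho$ is faithful and discrete, and $\Omega'\subset\Omega$. The compact set $Z/\Gamma$ is dense in the Hausdorff space $(\mathbb B\cup\Omega)/\rho(\Gamma)$. Hence $\Omega'=\Omega$, and $\rho$ is convex cocompact.

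**Step 4: invariants.** We may pass to $\Gamma_0$. The zero section is $f$. By (8), the components of $df$ are complex linear maps $TS\to\overline{T_1}$ and $TS\to T_3$, with zero divisors $D_1$ and $D_2$. Hence
$$\deg\overline{T_1}=\chi+d_1,\qquad\deg T_3=\chi+d_2.$$
This gives $\frac32\tau=\deg T_1+\deg T_3=d_2-d_1$.

The quotient $(\overline{T_1}\oplus T_3)/df(TS)$ has degree $\chi+d_1+d_2$. The orientation of $\overline{T_1}\oplus T_3$ is opposite to that of $T_1\oplus T_3$. So $e=-\chi-d_1-d_2$. ∎

## 4. One divisor: fibration and rigidity

In Sections 4–6 we take $D_1=0$, $q_1=1$ and $D_2=D$, of degree $d<\frac32|\chi|$. Then (2) holds, and Proposition 3.2 applies with $t\equiv0$.

The equation $\Psi=0$ now says $\langle x,s_1(z)\rangle=0$. We obtain an equivariant antiholomorphic submersion $\Pi:\mathbb B\to\mathbb D$ whose fibres are the complex geodesics $\phi(z)^\perp\cap\mathbb B$. By Step 3,
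$$\text{no limit point of }\rho(\Gamma)\text{ is orthogonal to any }\phi(z).\tag{9}$$

Normalize the determinant to have modulus one on orthonormal bases. For any holomorphic lift $s$ of $\phi$, (5) gives
$$b=\frac{|\det(s,\partial s,\partial^2s)|^2}{a^2\langle s,s\rangle^3}.\tag{10}$$
In particular, $D$ is the divisor of the Wronskian of $\phi$.

**Lemma 4.1.** *The map $\Pi:\mathbb B\to(\mathbb D,\sigma|dz|^2)$ is $\sqrt2$-Lipschitz. The quotient $\mathbb B/\rho(\Gamma)$ contains no compact complex curve.*

*Proof.* Take a path $x$ with $\langle x,x\rangle=-1$ and $\dot x\perp x$, and put $z=\Pi(x)$. Let $v_i=s_i(z)/\sqrt{h_i}$. The unit vector $v_1$ lies in the positive definite plane $x^\perp$, and $|\langle x,v_2\rangle|\ge1$. Hence
$$|\dot x|\ge|\langle\dot x,v_1\rangle|=|\langle x,\dot v_1\rangle|=\sqrt a\,|\dot z|\,|\langle x,v_2\rangle|\ge\sqrt a\,|\dot z|.$$
Lemma 2.1(b) gives the first claim.

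Now consider the invariant function
$$u(x)=\log\operatorname{ta}(x,f(z))=\log|\langle x,\partial s_1(z)\rangle|^2-\log h_2(z)-\log(-\langle x,x\rangle),$$
where $z=\Pi(x)$. The first term is pluriharmonic, because $\bar z$ is holomorphic in $x$. So the Levi form of $u$ is
$$|\dot x|^2-(a-b)|\dot z|^2\ge b|\dot z|^2.$$
Along a compact complex curve in $\mathbb B/\rho(\Gamma_0)$, the subharmonic function $u$ is constant, so this form vanishes. The zeros of $b$ are isolated, so $\dot z=0$ along the curve. Then $\dot x=0$, a contradiction. ∎

We now let the Fuchsian action $j:\Gamma\to\operatorname{Aut}(\mathbb D)$ vary.

**Proposition 4.2.** *Let $(j,D)$ and $(\tilde\jmath,\tilde D)$ be two such pairs, with $j$ and $\tilde\jmath$ conjugate by an orientation-preserving homeomorphism. Suppose that their curves $\phi$ and $\tilde\phi$ are equivariant for the same $\rho$. Then $\phi=\tilde\phi\circ h$ for some $h\in\operatorname{Aut}(\mathbb D)$ carrying $(j,D)$ to $(\tilde\jmath,\tilde D)$.*

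*Proof.* Consider $E(z,w)=\operatorname{ta}(\phi(z),\tilde\phi(w))\ge0$ on $Y=(\mathbb D\times\mathbb D)/\Gamma_0$.

*The function $E$ is proper.* After passing to a subsequence, a divergent sequence in $Y$ has the form $(z_l,\tilde\jmath(\gamma_l)w_l)$, with $z_l\to z$, $w_l\to w$ and distinct $\gamma_l$. Lift $\rho(\gamma_l)$ to $g_l\in\mathrm{SU}(2,1)$. Then $\|g_l\|\to\infty$. By the Cartan decomposition we may assume that
$$g_l/\|g_l\|\to\langle\,\cdot\,,v_-\rangle v_+,$$
where the nonzero null vectors $v_\pm$ represent the limit points $\lim g_l^{\pm1}o$, for $o\in\mathbb B$. By (9), neither $\langle\tilde s_1(w),v_-\rangle$ nor $\langle v_+,s_1(z)\rangle$ vanishes. So $E\to\infty$ along the sequence.

*The function $E$ has no zeros.* Its zero set is compact. It is cut out by $\langle s_1(z),\tilde s_1(w)\rangle$, which is holomorphic in $(z,\bar w)$. If nonempty, it is therefore a compact complex curve for this complex structure on $Y$. Let $C$ be the normalization of one component.

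The projection of $C$ to $\mathbb D/j(\Gamma_0)$ is holomorphic, and its projection to $\mathbb D/\tilde\jmath(\Gamma_0)$ is antiholomorphic. Identify the targets by the given homeomorphism. The two projections are then homotopic along geodesics, so their degrees agree. One degree is non-negative and the other is non-positive, so both vanish. Both projections are thus constant, which is impossible.

*We have $E\ge1$.* At a minimum of $E$, choose centred holomorphic coordinates and holomorphic lifts
$$s(z)=v_1+zv_2+O(z^2),\qquad\tilde s(w)=\tilde v_1+w\tilde v_2+O(w^2),$$
where $(v_1,v_2)$ and $(\tilde v_1,\tilde v_2)$ are orthonormal pairs of signs $(+,-)$. Put $g_{ik}=\langle v_i,\tilde v_k\rangle$. Then $g_{11}\neq0$, and $d\log E=0$ gives $g_{12}=g_{21}=0$.

Restrict to $w=\lambda z$ with $|\lambda|=1$. At the origin,
$$0\le\partial\bar\partial\log E=2+2\operatorname{Re}(\bar\lambda g_{22}/g_{11}).$$
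This holds for every $\lambda$, so $|g_{11}|\ge|g_{22}|$. Also $|g_{22}|\ge1$, since $v_2$ and $\tilde v_2$ are negative unit vectors. Thus $\min E=|g_{11}|^2\ge1$.

*Conclusion.* For $x\in\mathbb B$, both $\phi(\Pi x)$ and $\tilde\phi(\tilde\Pi x)$ lie in the positive definite plane $x^\perp$. Since $E\ge1$, the Cauchy–Schwarz inequality forces them to coincide. So $\Pi$ and $\tilde\Pi$ have the same fibres, and $\tilde\Pi=h\circ\Pi$ for an equivariant diffeomorphism $h$ with $\phi=\tilde\phi\circ h$. Both curves are holomorphic immersions, so $h$ is holomorphic. By (10), $h(D)=\tilde D$. ∎

## 5. Proof of Theorem B

Represent $\operatorname{Teich}(\Gamma)\cong\mathbb R^{2n-6}$ by a continuous family of Fuchsian actions $j$. Identify the quotients $\mathbb D/j(\Gamma)$ with a fixed orbifold sphere, continuously in $j$. Put
$$\mathcal T=\operatorname{Teich}(\Gamma)\times\operatorname{Sym}^N(S^2)\cong\mathbb R^{2n-6}\times\mathbb{CP}^N.$$
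This is a connected manifold of dimension $2n-6+2N=6n-2n_0-16$.

A point of $\mathcal T$ gives a divisor of degree $N$ on the sphere. Pull it back to $\mathbb D$, counting ramification, and add $k_i$ times every point over the $i$-th cone point. The result is an invariant divisor $D$ of degree $d$ that depends continuously on the point. We denote the point by $(j,D)$. Sections 3 and 4 define a map
$$\Theta:\mathcal T\to\operatorname{Hom}(\Gamma,G)/G,\qquad (j,D)\mapsto[\rho].$$
Its values are faithful and convex cocompact, with the stated invariants. It is injective by Proposition 4.2. It remains to show that $\Theta$ is continuous and open, with closed image.

**Continuity.** Let $(j_l,D_l)\to(j,D)$. The orthogonal triples of lines of signs $(+,-,+)$ form a homogeneous space of $G$ with compact stabilizer. Give it an invariant Riemannian metric. By (5) and Lemma 2.1(a), the maps $\Phi_l=(L_1,L_2,L_3)$ are uniformly Lipschitz. Normalize $\Phi_l(0)$ to be a fixed triple.

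A subsequence of $\Phi_l$ converges locally uniformly. Since $\rho_l(\gamma)\Phi_l(0)=\Phi_l(j_l(\gamma)0)$ is bounded, we may also assume $\rho_l\to\rho$. The holomorphic curves $\phi_l$ then converge, with all derivatives, to a $(j,\rho)$-equivariant curve $\phi$ of positive points. The functions (6) and (10) converge to the corresponding functions $a,b$ of $\phi$, and $a\ge\sigma/2$.

By the integral formula in Lemma 2.1(a), $b\not\equiv0$. Hurwitz's theorem then shows that the Wronskian of $\phi$ has divisor $D$. So $(a,b)$ is the solution of Lemma 2.1 for $(j,D)$. By Lemma 3.1, $[\rho]=\Theta(j,D)$. The argument applies to every subsequence, so $\Theta$ is continuous.

**Properness of conjugation.** We use the following fact.

> If $\rho_l\to\rho$, the sequence $g_l\rho_lg_l^{-1}$ converges, and $\rho$ fixes no point of $\partial\mathbb B$, then $(g_l)$ is bounded.

Indeed, each $\rho_l(\gamma)$ moves $g_l^{-1}o$ a bounded distance. So a limit of $g_l^{-1}o$ in $\partial\mathbb B$ would be fixed by $\rho$.

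Thus $G$ acts properly on the open set of representations with no fixed point in $\partial\mathbb B$. Our representations lie in this set, because stabilizers of boundary points are amenable and $\Gamma$ is not.

**Closed image.** Suppose $\rho_l\to\rho_\infty$, with $[\rho_l]=\Theta(j_l,D_l)$. Put $z_l=\Pi_l(o)$. By Lemma 4.1,
$$\operatorname{dist}(z_l,j_l(\gamma)z_l)\le\sqrt2\,\operatorname{dist}(o,\rho_l(\gamma)o).$$
So conjugates of the $j_l$ subconverge. Teichmüller space is closed in the $\mathrm{PSL}_2(\mathbb R)$ character variety, and $\operatorname{Sym}^N(S^2)$ is compact. Hence a subsequence of $(j_l,D_l)$ converges to some $(j,D)\in\mathcal T$. The continuity argument and the fact above give $[\rho_\infty]=\Theta(j,D)$.

**Openness.** Let $[\rho]=\Theta(j,D)$. Suppose $g\in G$ centralizes $\rho$. By Proposition 4.2, $g\phi=\phi\circ h$ with $h$ centralizing $j(\Gamma)$. So $h=1$, and then $g=1$ by Lemma 3.1.

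Let $\gamma_i$ be the standard generator at the $i$-th cone point. Take its fixed point to be $0$, so that it acts by $z\mapsto\omega z$ with $\omega$ a primitive $m_i$-th root of unity. Put $k=\operatorname{ord}_0D$, so $k\equiv k_i\pmod{m_i}$. By (5) and (10), in the basis $s_1(0),s_2(0),s_3(0)$ we have
$$\phi(z)=[\,1:z+\cdots:Cz^{k+2}+\cdots],\qquad C\ne0.$$
The element $\rho(\gamma_i)$ is diagonal in this basis. By equivariance its eigenvalues are proportional to
$$1,\quad\omega,\quad\omega^{k_i+2}.\tag{11}$$
Exactly two coincide if $k_i\ge m_i-2$, and otherwise they are distinct. The conjugacy class of $\rho(\gamma_i)$ accordingly has dimension $4$ or $6$.

We now use Weil's theorem [We]. Near a representation with trivial centralizer, $\operatorname{Hom}(\Gamma,G)$ is a manifold whose dimension is the sum of the dimensions of these classes minus $\dim G$. Here this is $6n-2n_0-8$. The action of $G$ is proper and free near $\rho$. So the quotient near $[\rho]$ is a manifold of dimension $6n-2n_0-16=\dim\mathcal T$. By invariance of domain, $\Theta$ is open.

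Thus $\Theta$ is a homeomorphism onto a connected component. ∎

## 6. Proof of Theorem A

Apply Theorem B with $n=5$, all $m_i=2$, and $(k_i)=(1,0,0,0,0)$. Then $n_0=5$, $N=0$ and $d=|\chi|=\frac12$. We get a component $\mathcal C\cong\operatorname{Teich}(H_5)$ with $e=0$ and $\tau=\frac13$. By (11), $r_1$ maps to a reflection in a complex geodesic and the other generators map to point reflections. By Section 4, the quotients are fibred by complex geodesics and contain no compact complex curve.

It remains to show that $\mathcal C$ and its complex conjugate contain every representation of this type. The required connectedness is due to Anan'in [An]; see also [BF]. We include a short proof.

Lift the five involutions to $R_i=2E_i-1\in\mathrm{SU}(2,1)$, where $E_i$ is orthogonal projection onto a nonisotropic point $p_i$. Here $p_1$ is positive and the other $p_i$ are negative. The relation reads
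$$R_3R_2R_1=\delta R_4R_5,\qquad\delta^3=1.$$
Put
$$u=-\operatorname{ta}(p_1,p_2),\quad v=-\operatorname{ta}(p_1,p_3),\quad w=\operatorname{ta}(p_2,p_3),\quad T=\operatorname{ta}(p_4,p_5),$$
and $\eta=\operatorname{tr}E_3E_2E_1$. Then $u,v\ge0$, $w,T\ge1$ and $|\eta|^2=uvw$. The Gram determinant of $p_1,p_2,p_3$, divided by the product of the diagonal entries, is
$$\beta=1+2\operatorname{Re}\eta+u+v-w\le0.$$
Taking traces in the relation gives
$$4\beta-1+8i\operatorname{Im}\eta=\delta(4T-1).\tag{12}$$
Therefore $\delta\ne1$, and
$$\beta=\frac{3-4T}8<0,\qquad y:=\operatorname{Im}\eta=\frac{(4T-1)\operatorname{Im}\delta}{8}\ne0.$$
It follows that $u,v>0$ and $w>1$. Also $T>1$: otherwise $R_3R_2=\delta R_1$, and traces give $4w-1=-\delta$.

Fix $\delta\neq1$, $T>1$, $w>1$ and $Q=u-v\in\mathbb R$. Put $P=u+v$ and $\lambda=\beta-1+w$, so that $2\operatorname{Re}\eta=\lambda-P$. The equation $|\eta|^2=uvw$ becomes
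$$w(P^2-Q^2)=(P-\lambda)^2+4y^2.$$
This quadratic has exactly one positive root $P$. The root depends continuously on the parameters and satisfies $P>|Q|$.

So $(T,w,Q)$ determines the normalized Gram matrix, with diagonal $(1,-1,-1)$ and
$$g_{12}=\sqrt u,\qquad g_{13}=\sqrt v,\qquad g_{23}=\eta/\sqrt{uv}.$$
For every choice of the parameters this matrix has determinant $\beta<0$, and hence signature $(2,1)$. It determines $(p_1,p_2,p_3)$ up to $G$.

The element $\delta^{-1}R_3R_2R_1$ has real trace $4T-1>3$. Its eigenvalues are therefore $1$ and $\mathrm e^{\pm2\ell}$, where $\cosh^2\ell=T$. It is a transvection of length $2\ell$. It equals $R_4R_5$ exactly when $p_4,p_5$ lie on its axis, at distance $\ell$ and in the appropriate order. This leaves one more real parameter.

Hence, for each of the two values of $\delta$, the conjugacy classes form a continuous image of $(1,\infty)^2\times\mathbb R^2$. Since $\delta$ is locally constant, one of these two connected sets is $\mathcal C$. Complex conjugation exchanges them.

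A pentagon whose reflection in a complex geodesic is another generator reduces to this case by cyclic relabelling. If all five $p_i$ are negative, then $\beta\ge0$ and (12) forces $\delta=1$. Such pentagons preserve a real plane and are known to be faithful and discrete [An, §1]. This proves the pentagon conjecture. ∎

## 7. Proof of Theorem C

### Part 1

We use two known results.

- The complex structure of a minimal compact complex surface with nonempty strictly pseudoconvex boundary can be deformed to a Stein structure [BdO].
- A closed connected oriented surface $S$ of genus $g\ge1$, smoothly embedded in a Stein surface, satisfies $S\cdot S+|\langle c_1,[S]\rangle|\le2g-2$. See [LiM] and [GS, Theorem 11.4.7].

The compact manifold $(\mathbb B\cup\Omega)/\rho(\pi_1S)$ is locally isomorphic to the closed ball, so its boundary is strictly pseudoconvex. The boundary is nonempty because the disc bundle is noncompact. The manifold is minimal, since a rational curve would lift to $\mathbb B$.

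Deformation preserves $c_1$, so $e+\frac32|\tau|\le2g-2$. This says that $d_1,d_2\ge0$. Moreover $c_1$ reduces to $w_2$, so $\frac32\tau\equiv\chi+e\equiv e\pmod2$. This says that $d_1,d_2$ are integers.

### Part 2

Suppose first that $d_1d_2=0$. If $d_1+d_2<3g-3$, apply Proposition 3.2 with $t$ constant. If $d_1+d_2=3g-3$, take a Fuchsian group preserving a complex geodesic.

Now suppose that $\lfloor2d_1/3\rfloor+\lfloor2d_2/3\rfloor\le2g-4$. We place the two divisors on opposite sides of long necks, and let $t$ change slowly along the necks.

Choose integers $n_i>2d_i/3$ with $n_1+n_2=2g-2$. They have the same parity. Let $Y_i$ be a Riemann surface of Euler characteristic $-n_i$, with one puncture if $n_i$ is odd and two if it is even. Give $Y=Y_1\sqcup Y_2$ its complete metric of curvature $-2$, and define $\Delta$ and $\nu$ as before. Then $\nu(Y_i)=n_i$.

Let $\ell:Y\to[0,\infty)$ be smooth and proper, and equal far out in each cusp to the distance from a horocycle. Fix a smooth $\psi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\psi_L=\psi(\ell/L)$. The gradient and Laplacian of $\ell$ are bounded, so those of $\psi_L$ are $O(1/L)$.

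**Step 1: the functions $F_i$.** Choose an effective divisor $D_i$ of degree $d_i$ on $Y_i$. Since $d_i<\frac32n_i$, there is $\mu_i^0\in C_c^\infty(Y_i)$ with
$$\max\mu_i^0<\tfrac32,\qquad\int\mu_i^0\,d\nu=d_i.$$
On the compactification of $Y_i$, solve $\Delta G_i=-\mu_i^0$ off $D_i$, with singularity $k\log|z|^2$ at each point of multiplicity $k$. This is possible because the total masses agree.

The function $G_i$ is harmonic across the punctures. So it and its hyperbolic gradient are bounded far out in the cusps. Put $F_i=\exp(\psi_LG_i)$. For a large fixed $L$, the function $\mu_i=-\Delta\log F_i$ still has maximum less than $\frac32$. Moreover $F_i=1$ outside a compact set $K_i\subset Y_i$.

**Step 2: uniform bounds on the necks.** Pair the punctures of $Y_1$ with those of $Y_2$, and open the resulting nodes by plumbing with a small parameter $\kappa$. This gives closed Riemann surfaces $S_\kappa$ of genus $g$. Every compact subset of $Y$ is conformally contained in $S_\kappa$ for small $\kappa$. On that subset the hyperbolic metrics of $S_\kappa$ converge uniformly to the metric of $Y$ as $\kappa\to0$ [Wo].

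Extend $F_i$ by $1$ to $S_\kappa$. Passing to the metric of $S_\kappa$ multiplies $\mu_i$ by a factor tending uniformly to $1$ on $K_i$. So there are $\varepsilon\in(0,1)$ and $C\ge1$, independent of small $\kappa$, such that
$$\mu_i\le\tfrac32(1-\varepsilon),\qquad F_i\le C.$$
The supports of $\mu_1$ and $\mu_2$ are disjoint, so $c_1,c_2\ge\varepsilon$. In particular (2) holds. With $c=(\varepsilon/C)^2$, Lemma 2.1 gives
$$c\sigma\le a,b\le\sigma\qquad\text{on }S_\kappa\setminus(K_1\cup K_2).$$

**Step 3: the function $t$.** Let $R$ be the radius given by Lemma 2.2 for this $c$. Put $t=\psi_{L'}$ on the part $\{\ell\le2L'\}$ of $Y_1$, and $t=0$ on the rest of $S_\kappa$. Choose first $L'$ large and then $\kappa$ small. Then:

- $t=1$ near $D_1$ and $t=0$ near $D_2$;
- $8|\partial t|\le\sqrt{c\sigma}$ everywhere;
- the set $\{0<t<1\}$ has distance more than $R$ from $K_1\cup K_2$.

On that set, Lemma 2.2 applied in the universal cover gives $|\partial\log(a/b)|\le\sqrt{c\sigma}$. Hence (7) holds, and Proposition 3.2 realizes $(g,e,\tau)$.

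### Part 3

The two conditions say exactly that $d_1,d_2$ are non-negative integers, so they are necessary by part 1. Conversely, if $e\ge3-g$, then $d_1+d_2\le3g-5$, and so
$$\lfloor2d_1/3\rfloor+\lfloor2d_2/3\rfloor\le\lfloor2g-\tfrac{10}3\rfloor=2g-4.$$
The only remaining case is $g=2$ and $e=0$. There $(d_1,d_2)$ is $(2,0)$, $(1,1)$ or $(0,2)$, and part 2 covers all three. ∎
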